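\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\wt}{\widetilde}
\newcommand{\hE}{\widehat E}

\begin{document}
\title{\bf Large time behavior of entropy solutions to the full three-dimensional hydrodynamic model for semiconductors in an applied field}
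\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full (non-isentropic) hydrodynamic model for semiconductors on the three-dimensional torus, with or without heat conduction, driven by a constant electric field. We prove that every global entropy solution of finite energy converges exponentially to a current-carrying, Joule-heated stationary solution. This holds for every doping profile when the field is weak or strong, and for every field when the doping is nearly flat. The data may be arbitrarily large, vacuum is allowed, and no pointwise bound on density, velocity or temperature is assumed. The relaxation times need not be small. Intermediate fields must be excluded in general: we construct a doping profile for which three subsonic stationary solutions coexist. The proof combines an exact entropy identity far from thermal equilibrium with a Monge--Amp\`ere multiplier and an interaction estimate for the Coulomb energy.

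\medskip
\noindent{\bf 2020 AMS Classification}: 35B40, 35L65, 35Q31, 35Q81.
\end{abstract}

\section{Introduction}

The hydrodynamic model of Bl\o tekj\ae r \cite{Bl} for electrons in a semiconductor is
\begin{equation}\label{HD}
\left\{\begin{aligned}
&n_t+\dv(nu)=0,\\
&(nu)_t+\dv(nu\otimes u)+\nabla p=n(F+E)-\frac{nu}{\tau_p},\\
&W_t+\dv\big((W+p)u-\kappa\nabla\theta\big)=nu\cdot(F+E)-\frac{W-c_vn}{\tau_w},\\
&E=\nabla\phi,\qquad \Delta\phi=n-D(x).
\end{aligned}\right.
\end{equation}
We pose it on $\T=\R^3/\mathbb Z^3$, which includes periodic flows depending on one or two variables. The unknowns $n,u,\theta$ are the density, velocity and temperature of the electrons. The pressure is $p=n\theta$, the energy is $W=\frac12n|u|^2+c_vn\theta$, and the lattice temperature is $1$. The specific heat $c_v>0$, the conductivity $\kappa\ge0$, the relaxation times $\tau_p,\tau_w>0$ and the applied field $F\in\R^3$ are constant. We assume
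\begin{equation}\label{hyp}
D\in H^6(\T),\qquad m:=\int_\T D\,dx>0,\qquad \frac{\tau_w}{\tau_p}>\frac12+\frac{c_v^2}{c_v+1}.
\end{equation}
The doping profile $D$ may change sign. For the physical value $c_v=3/2$ the last condition is $\tau_w>1.4\,\tau_p$. Put
\[
\nu=\frac1{\tau_p},\qquad a=\frac1{\tau_p}-\frac1{2\tau_w}\in(0,\nu),\qquad b=\frac{c_v}{\tau_w},\qquad \theta_F=1+\frac ab\,\tau_p^2|F|^2 .
\]
For flat doping $D\equiv m$, the constant state $(m,\tau_pF,\theta_F)$ solves \eqref{HD}. In this hot-electron state, Joule heating balances the loss of energy to the lattice. By \eqref{hyp} it is subsonic for every $F$.

We first recall what is known for the isentropic model, where the energy equation is replaced by $p=p_0n^\gamma$. Guo and Strauss \cite{GS} proved the stability of stationary solutions under small smooth perturbations. Huang, Pan and Yu \cite{HPY} studied the convergence of one-dimensional entropy solutions, assuming a bound on the density that is uniform in time. Huang, Li, Yu and Yuan \cite{HLYY}, whose paper is our starting point, obtained such a bound on an insulated interval for $1<\gamma\le3$ and deduced exponential convergence for large data. Their bound comes from invariant regions for Riemann invariants, a tool that is not available for the full system or in several dimensions.

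The results on the full model concern smooth solutions. Small perturbations were treated by Hsiao, Jiang and Zhang \cite{HJZ}, Al\`\i\ \cite{Ali}, and Nishibata and Suzuki \cite{NS1}. Large smooth data are allowed in one dimension if the relaxation times are small in terms of the data \cite{NS2}; see \cite{PSX} for a recent result of this kind without the energy equation. The one-dimensional viscous system with large data is studied in \cite{ZZ}. For fixed relaxation times, large solutions of \eqref{HD} can form shocks, and we know of no earlier convergence theorem for them.

In this paper we prove such a theorem without any uniform bound. There are three steps. First, in the relative entropy method \cite{Da,FN,LT}, friction, Joule heating and energy relaxation add up to a sum of squares, however far the reference state is from equilibrium; see \eqref{SOS}. This controls velocity and temperature. Second, we recover the density from the momentum equation. The convective stress is only integrable, so we use a multiplier whose gradient is bounded from below, obtained from a Monge--Amp\`ere equation in space-time. Such multipliers are the basis of Serre's compensated integrability \cite{Se}, and we need a coercive version relative to the stationary solution. Third, we exclude concentration of the field energy by an interaction estimate modelled on \cite{CKSTT}. The sign of the repulsive force enters as in \cite{AGT}.

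Let $s=c_v\log\theta-\log n$. The entropy inequality and the total energy inequality are
\begin{gather}
(ns)_t+\dv(nsu-\kappa\nabla\log\theta)\ge\kappa|\nabla\log\theta|^2+\frac n\theta\big(a|u|^2-b(\theta-1)\big),\label{ent}\\
\frac d{dt}\int\Big(W+\frac12|E|^2\Big)dx\le\int\Big(nu\cdot F-\frac{W-c_vn}{\tau_w}\Big)dx .\label{en}
\end{gather}

\begin{definition}\label{def}
Measurable functions $n\ge0$, $u$, $\theta>0$ on $[0,\infty)\times\T$ form an entropy solution of \eqref{HD} if there is a set of times $\cI\ni0$ of full measure with the following properties.
\begin{enumerate}
\item[(i)] On $\cI$ we have $\int n\,dx=m$, and $\int(W+n|\log n|+n|\log\theta|+|E|^2)\,dx$ is locally bounded. On bounded time intervals, $nsu$ and $n(1+|u|^2)/\theta$ are integrable and $\kappa\log\theta\in L^2_tH^1_x$.
\item[(ii)] For $t_1<t_2$ in $\cI$, the first two equations of \eqref{HD} and inequality \eqref{ent} hold against $C^1$ test functions on $[t_1,t_2]\times\T$ (nonnegative ones for \eqref{ent}), with boundary terms at $t_1,t_2$. Here $nE$ means $DE+\dv(E\otimes E-\frac12|E|^2I)$.
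\item[(iii)] Inequality \eqref{en} holds after integration over every such $[t_1,t_2]$.
\end{enumerate}
\end{definition}

Weak solutions satisfying the local energy equation and \eqref{ent} are a special case. We measure the distance to a stationary solution $(N,U,\Theta,\wt E)$ by
\begin{equation}\label{H}
\cH=\int\Big[\frac n2|u-U|^2+c_vn\Big(\theta-\Theta-\Theta\log\frac\theta\Theta\Big)+\Theta\Big(n\log\frac nN-n+N\Big)+\frac12|E-\wt E|^2\Big]dx .
\end{equation}
Our main result is the following.

\begin{theorem}[\textbf{Large time behavior}]\label{main}
Assume \eqref{hyp} and $\|D\|_{H^6}\le M$. There are $\eta_*,\lambda,C>0$, depending only on $m,M,c_v,\kappa,\tau_p,\tau_w$, with the following property. If
\begin{equation}\label{cond}
\|D-m\|_{H^6}\,\min\{|F|,\,|F|^{-1/2}\}\le\eta_*,
\end{equation}
then \eqref{HD} has a $C^2$ stationary solution with $N,\Theta>0$, and every entropy solution satisfies
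\begin{equation}\label{decay}
\cH(t)\le C\exp\big(-\lambda\,\theta_F^{-1/4}\,t\big)\,\cH(0),\qquad t\in\cI .
\end{equation}
In particular $n$, $nu$, $n\theta$ converge exponentially in $L^1$ and $E$ converges exponentially in $L^2$. There is no other stationary or time-periodic entropy solution.
\end{theorem}

\begin{remark}
For any given doping profile, \eqref{cond} holds for all small and for all large $|F|$. For nearly flat doping it holds for every $F$.
\end{remark}

\begin{remark}
The theorem applies to every global entropy solution, however constructed. This matters because weak solutions of related systems are not unique \cite{CFK}. We do not prove that a global entropy solution exists for every initial datum, and we do not treat contacts. The class does contain arbitrarily large solutions that never become smooth. For $D\equiv m$ and $F=(F_1,0,0)$, take
\[
n=m,\qquad u=\big(\tau_pF_1,\ Ae^{-t/\tau_p}\chi(x_1-\tau_pF_1t),\ 0\big),\qquad c_v\theta'(t)=a|u|^2-b(\theta-1),
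\]
with $A\in\R$ and any periodic measurable $\chi$ with values $\pm1$.
\end{remark}

The second result shows that \eqref{cond} cannot be dropped.

\begin{theorem}[\textbf{Intermediate fields}]\label{main2}
Let $c_v,\tau_p,\kappa>0$. There are a smooth profile $D(x_1)$ and a time $\tau_w$ satisfying \eqref{hyp}, and a nonempty open interval of values $F_1>0$, such that \eqref{HD} with $F=(F_1,0,0)$ has at least three subsonic $C^2$ stationary solutions.
\end{theorem}

This is an S-shaped current--voltage curve caused by electron overheating, a mechanism known in physics \cite{VK}. The profile in our example changes sign. We do not know whether \eqref{cond} is needed for positive doping.

The paper is organized as follows. Section \ref{pre} rescales the system and collects facts on the Coulomb force. Section \ref{est} contains the a priori estimates. Both theorems are proved in Section \ref{large}.

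\section{Preliminaries and formulation}\label{pre}

Let $\eps=\theta_F^{-1/2}\in(0,1]$ and $V=\eps\tau_pF$, so that
\begin{equation}\label{V}
a|V|^2=b(1-\eps^2).
\end{equation}
We take $t/\eps$, $\eps u$, $\eps^2\theta$ as new time, velocity and temperature, keeping the old names. With $R=a|u|^2-b\theta+b\eps^2$, an entropy solution satisfies
\begin{equation}\label{sc}
\left\{\begin{aligned}
&n_t+\dv(nu)=0,\\
&(nu)_t+\dv(nu\otimes u)+\nabla p=\eps^2nE-\eps\nu n(u-V),\\
&(ns)_t+\dv(nsu-\eps\kappa\nabla\log\theta)\ge\eps\kappa|\nabla\log\theta|^2+\eps nR/\theta,\\
&\frac d{dt}\int\Big(W+\frac{\eps^2}2|E|^2\Big)\le\eps\int n\big(R-\nu u\cdot(u-V)\big).
\end{aligned}\right.
\end{equation}
From now on $\cH$ denotes \eqref{H} in the new variables, with the factor $\eps^2$ in front of $|E-\wt E|^2$. It is $\eps^2$ times the original functional. Writing $P=N\Theta$ and $\wt R=a|U|^2-b\Theta+b\eps^2$, a stationary solution satisfies the Poisson equation and
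\begin{equation}\label{st}
\left\{\begin{aligned}
&\dv(NU)=0,\\
&Z:=U\cdot\nabla U+\nabla P/N=\eps^2\wt E-\eps\nu(U-V),\\
&\Theta\,(c_vU\cdot\nabla\log\Theta+\dv U)=\eps(\wt R+\kappa\Delta\Theta/N).
\end{aligned}\right.
\end{equation}
Until the end of Section \ref{crit} we fix a stationary solution with
\begin{equation}\label{ref}
\|\log N\|_{C^2}\le\Lambda,\qquad \delta:=\|U-V\|_{C^2}+\|\Theta-1\|_{C^2}\le\delta_0\,\eps^{3/2},
\end{equation}
where $\delta_0$ is small. Constants $c,C>0$ depend only on $\Lambda,c_v,\kappa,\tau_p,\tau_w$, and $C_r$ depends also on $r$. They never depend on $\eps$ or on the entropy solution. We write $\|\cdot\|_p$ for $L^p$ norms and set
\begin{gather*}
w=u-U,\qquad \sigma=n-N,\qquad \hE=E-\wt E,\qquad \rho=n/N,\qquad y=\theta/\Theta,\qquad \ell=\log y,\\
q=(\sqrt\rho-1)^2,\qquad f=\sigma 1_{\{\rho>2\}}\ge0,\qquad \sigma_1=\sigma-f,\qquad \beta=1/32,\\
k=|w|^2+y+4y^{-1/4}-5,\qquad \cK=\int nk\,dx,\qquad \cW=\|\sigma\|_{H^{-2}}^2 .
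\end{gather*}
Since $L^1\subset H^{-2}$ and $q\le\rho\log\rho-\rho+1$, we have the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
\ell^2+(y-1-\ell)\le Ck,\qquad |\sigma_1|\le C,\\
\|\sigma_1\|_2^2+\|f\|_1+\|\sigma\|_1^2+\cW\le C\|q\|_1\le C\min\{1,\cH\},\\
\int n|\psi|^2+\int|\sigma||\psi|\le C\big(\|\psi\|_2^2+\|q\|_1\big)\quad\text{whenever }|\psi|\le C .
\end{gathered}
\end{equation}

Let $G$ be the mean-zero Green function of $-\Delta$ on $\T$ and $\Gamma=-\nabla G$, so that $\hE=\Gamma*\sigma$. Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $0<r\le1/4$ put
\[
G_r=\frac{\zeta(x/r)}{4\pi|x|},\qquad \Gamma_r=\frac{\zeta(x/r)\,x}{4\pi|x|^3}.
\]
Then $G-G_r$ and $\Gamma-\Gamma_r$ are smooth on $\T$. In double integrals a prime means evaluation at $x'$, and $|x-x'|$ is the distance on $\T$. Define
\[
\cN_r=\iint_{|x-x'|\le r}\frac{ff'}{|x-x'|},\qquad
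\bB(\sigma;\psi)=\frac12\iint\Gamma(x-x')\cdot(\psi-\psi')\,\sigma\sigma',
\]
and define $\bB_r$ in the same way with $\Gamma_r$ in place of $\Gamma$.

\begin{lemma}\label{coul}
Let $n\ge0$ have mass $m$, let $\hE\in L^2$, and let $\psi\in C^1(\T;\R^3)$. Then
\begin{gather}
\eps^2\cN_1\le C\big(\eps^2\|\hE\|_2^2+\|q\|_1\big),\qquad \iint_{|x-x'|\le r}\frac{|\sigma\sigma'|}{|x-x'|}\le\cN_r+Cr^2\|q\|_1\quad(r\le1),\label{c1}\\
\langle n\hE,\psi\rangle:=\langle nE,\psi\rangle-\int n\wt E\cdot\psi=\int N\hE\cdot\psi+\bB(\sigma;\psi).\label{c2}
\end{gather}
If $|\psi|\le C$ and $r\le1/4$, then
\begin{equation}\label{c3}
|\langle n\hE,\psi\rangle-\bB_r(f;\psi)|\le Cr\big(\|q\|_1+\|\psi\|_2^2\big)+C_r\cW .
\end{equation}
If $\nabla\psi$ is symmetric and $\nabla\psi\ge-I$, then $\bB_r(f;\psi)\ge-\cN_r$.
\end{lemma}

\begin{proof}
For $f\ge0$ we have $\iint G(x-x')ff'=\|\Gamma*f\|_2^2$. Also $\Gamma*f=\hE-\Gamma*\sigma_1$, and $G-(4\pi|x|)^{-1}$ is bounded. This gives the first bound in \eqref{c1}. The second follows from $|\sigma|=f+|\sigma_1|$, Young's inequality and \eqref{elem}.

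For smooth $\sigma$, both $\bB(\sigma;\psi)$ and $-\int(\hE\otimes\hE-\frac12|\hE|^2I):\nabla\psi$ equal $\int\sigma\hE\cdot\psi$. They agree in general by mollification and dominated convergence, since the mollified kernels are bounded by $C/|x-x'|$. Expanding $E=\wt E+\hE$ gives \eqref{c2}.

Splitting $\Gamma$ and $\sigma$ in \eqref{c2}, we find
\[
\langle n\hE,\psi\rangle-\bB_r(f;\psi)=\int n\psi\cdot(\Gamma-\Gamma_r)*\sigma+\int(N+\sigma_1)\psi\cdot\Gamma_r*\sigma+\int f\psi\cdot\Gamma_r*\sigma_1 .
\]
The first term is at most $C_r(\cW\int n|\psi|^2)^{1/2}$. As $\|\Gamma_r\|_1\le r$, the others are at most $Cr(\|\sigma_1\|_2\|\psi\|_2+\|f\|_1)$. This proves \eqref{c3}. The last claim follows from $(x-x')\cdot(\psi-\psi')\ge-|x-x'|^2$.
\end{proof}

We will also use the frame moving with velocity $V$. In it the stationary solution is a translate depending on $t$, and all the functionals above are unchanged. Put $v=u-V$, $\wt v=U-V$ and
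\[
\bM=\begin{pmatrix}1&v^T\\ v&v\otimes v+\theta I\end{pmatrix},\qquad
\wt\bM=\begin{pmatrix}1&\wt v^T\\ \wt v&\wt v\otimes\wt v+\Theta I\end{pmatrix},\qquad
\bA=n\bM-N\wt\bM=:\begin{pmatrix}\sigma&J^T\\ J&\mathbb S\end{pmatrix}.
\]
Then $J=nw+\sigma\wt v$, $|\wt\bM-I|\le C\delta$ and $|\bM-\wt\bM|\le C(\sqrt k+k)$. Subtracting \eqref{st} from \eqref{sc} gives, in this frame,
\begin{equation}\label{diff}
\sigma_t+\dv J=0,\qquad J_t+\dv\mathbb S=\eps^2n\hE+\sigma Z-\eps\nu nw .
\end{equation}

\section{Entropy solutions and a priori estimates}\label{est}

Fix an interval $I_0$ with endpoints in $\cI$ and length between $1$ and $2$. Set
\[
\cH^*=\sup_{I_0\cap\cI}\cH,\qquad \cK^*=\int_{I_0}\cK\,dt .
\]
Both are finite by Definition \ref{def}.

\subsection{Relative entropy inequality}

\begin{lemma}\label{RE}
For $t_1<t_2$ in $\cI$,
\[
\cH(t_2)+c\,\eps^{3/2}\int_{t_1}^{t_2}\cK\,dt\le\cH(t_1)+C\delta\int_{t_1}^{t_2}\Big(\cH+\cK+\int f^{1+\beta}dx\Big)dt .
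\]
\end{lemma}

\begin{proof}
We work in the fixed frame. Let $\Sigma=c_v\log\Theta-\log N$ and $h_0=c_vn(\theta-\Theta)-\Theta n(s-\Sigma)-\Theta\sigma\ge0$. The fluid part of the integrand of $\cH$ is
\[
\tfrac12n|w|^2+h_0=W-nu\cdot U-\Theta ns+n\chi+P,\qquad \chi=\tfrac12|U|^2+\Theta(\Sigma-c_v-1).
\]
Here $\nabla\chi=\nabla\frac12|U|^2+\Sigma\nabla\Theta-\nabla P/N$. Moreover $\frac12\|\hE\|_2^2=\frac12\|E\|_2^2+\int n\wt\phi+\text{const}$, where $\wt E=\nabla\wt\phi$. Test the first three lines of \eqref{sc} with $\chi+\eps^2\wt\phi$, $-U$, $-\Theta$, and add the fourth. Using the first two lines of \eqref{st} and \eqref{c2}, we obtain the time-integrated form of
\begin{multline*}
\frac{d\cH}{dt}\le\int\Big[\eps n\big(R(1-y^{-1})-\nu|w|^2\big)-nw\otimes w:\nabla U-n(s-\Sigma)w\cdot\nabla\Theta\\
+T-\eps\kappa\big(\Theta|\nabla\ell|^2-\ell\Delta\Theta\big)\Big]-\eps^2\bB(\sigma;U).
\end{multline*}
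With $\alpha=U\cdot\nabla\log\Theta$, the term $T$ is
\[
T=-p\dv U-n(s-\Sigma)U\cdot\nabla\Theta-\rho\,U\cdot\nabla P=\alpha h_0-\alpha P-n(\theta-\Theta)(c_v\alpha+\dv U).
\]
We have $\int\alpha P=\int NU\cdot\nabla\Theta=0$. The third line of \eqref{st} therefore gives
\begin{equation}\label{re}
\frac{d\cH}{dt}+\eps\int\big(nS+\kappa\Theta|\nabla\ell|^2\big)\le\mathcal E_1+\mathcal E_2,
\end{equation}
where
\begin{align*}
S&=\nu|w|^2-R(1-y^{-1})+\wt R(y-1),\\
\mathcal E_1&=\int\big(\alpha h_0-nw\otimes w:\nabla U-n(s-\Sigma)w\cdot\nabla\Theta\big)-\eps^2\bB(\sigma;U),\\
\mathcal E_2&=\eps\kappa\int\Delta\Theta\,\big((1-\rho)\ell-\rho(y-1-\ell)\big).
\end{align*}
In $S$ the terms $b\theta(1-y^{-1})$ and $b\Theta(y-1)$ cancel. What remains is the identity
\begin{equation}\label{SOS}
S=(\nu-a)|w|^2+a\,\frac{|u-yU|^2}{y}+b\eps^2\,\frac{(y-1)^2}{y}.
\end{equation}

We claim that $S\ge c\,\eps^{1/2}k$. This is clear if $\eps\ge1/2$. If $\eps<1/2$, then $|U|\ge c$ by \eqref{V}. From $(y-1)U=w-(u-yU)$ we get $(y-1)^2/\max\{y,1\}\le CS$. Hence $k\le CS$ for $y\ge1/2$. For $y<1/2$ we get $S\ge c(|w|^2+1+\eps^2/y)\ge c(|w|^2+\eps^{1/2}y^{-1/4})$, and the claim follows.

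Next, $n(s-\Sigma)^2\le Cn(\ell^2+\log^2\rho)\le C(nk+q+f^{1+\beta})$. Together with \eqref{c1} this gives
\[
|\mathcal E_1|\le C\delta\Big(\cH+\cK+\int f^{1+\beta}\Big).
\]

It remains to treat $\mathcal E_2$ when $\kappa>0$. Since $(\rho-1)_+|\ell|\le q+\rho\ell^2$, only $(1-\rho)_+|\ell|$ needs attention. By truncating $\ell$ we justify $\int N\ell=\int n\ell+\int\hE\cdot\nabla\ell$. Poincar\'e's inequality then gives
\[
\|\ell\|_2\le C\big(\sqrt\cK+(1+\|\hE\|_2)\|\nabla\ell\|_2\big).
\]
We also have $\|(1-\rho)_+\|_2\le C\min\{1,\sqrt\cH\}$ and $\eps\|\hE\|_2\le\sqrt{2\cH}$. Consequently
\[
|\mathcal E_2|\le C\delta\big(\cH+\cK+\sqrt\cH\,\|\nabla\ell\|_2\big)\le C\delta(\cH+\cK)+\frac{\eps\kappa}2\|\nabla\ell\|_2^2,
\]
where we used $\delta\le\eps$. Insert these bounds into \eqref{re}.
\end{proof}

\subsection{Estimates for the density}

The rest of this section uses only \eqref{diff}, in the moving frame. We need the following theorem of Li \cite{Li}. On a flat torus, let $g>-1$ be smooth with mean zero. Then there is a smooth periodic $\varphi$, unique up to a constant, with
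\begin{equation}\label{MA}
I+D^2\varphi>0,\qquad \det(I+D^2\varphi)=1+g .
\end{equation}
Periodicity and $\partial_{ii}\varphi>-1$ bound $|\nabla\varphi|$ by a constant depending only on the (rectangular) torus.

\begin{lemma}\label{dens}
Let $[t_1,t_2]\subset I_0$, with $t_1,t_2\in\cI$ and $t_2-t_1\ge1/3$. Put $Q=(t_1,t_2)\times\T$. Then
\begin{equation}\label{high}
\int_Qf^{1+\beta}\le C(\cH^*+\cK^*),
\end{equation}
and for $0<r\le1/8$,
\begin{equation}\label{low}
\int_Qq\le C(r^{\beta/2}+\delta)\cH^*+C\eps^2\int_{t_1}^{t_2}\cN_r+C_r\Big(\cK^*+\cK(t_1)+\cK(t_2)+\int_{t_1}^{t_2}\cW\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the multiplier.} Reflecting $Q$ in time gives a four-dimensional torus. On it let $g\ge-1/2$ be smooth, even about $t_1$ and $t_2$, and of mean zero, with $\|g\|_2^2\le C\cH^*$. The solution $\varphi$ of \eqref{MA} is even by uniqueness, so $\varphi_t=0$ at $t_1$ and $t_2$. Put
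\[
\psi=\nabla_x\varphi,\qquad X=D^2_{t,x}\varphi,\qquad l=\log(1+g),\qquad B=\tr X-l .
\]
In terms of the eigenvalues of $X$ we have $B=\sum(\lambda_i-\log(1+\lambda_i))$. So $B\ge c\,\Phi(|X|)$, where $\Phi(z)=\sqrt{1+z^2}-1$. Since $\tr X$ and $g$ have mean zero,
\begin{equation}\label{B}
\int B=\int(g-l)\le\|g\|_2^2,\qquad\text{and}\qquad z|X|\le C(z^2+B)\quad(0\le z\le1).
\end{equation}
As $\psi$ is bounded, the square of any increment of $\psi$ is at most $C\Phi$ of that increment. Write the increment as an integral of $X$ and apply Jensen's inequality. This gives
\begin{equation}\label{psi}
\|\psi(\cdot+z)-\psi\|_{L^2(Q)}^2\le C|z|\cH^*\quad(|z|\le5),\qquad \sup_t\|\psi(t)\|_2^2\le C\cH^* .
\end{equation}
For the second bound, the same argument bounds $\|\psi(t)-\psi(t')\|_2^2$, and averaging the first bound over $z$ bounds $\|\psi\|_{L^2(Q)}^2$, because $\psi$ has mean zero.

Testing \eqref{diff} with $(\varphi_t,\psi)$ yields
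\begin{equation}\label{test}
\int_Q\bA:X=\Big[\int J\cdot\psi\Big]_{t_1}^{t_2}-\eps^2\int_{t_1}^{t_2}\langle n\hE,\psi\rangle-\int_Q(\sigma Z-\eps\nu nw)\cdot\psi .
\end{equation}
By \eqref{elem}, \eqref{psi} and Lemma \ref{coul} with $r=1/4$,
\begin{equation}\label{crude}
\int_Q\bA:X\le C\cH^* .
\end{equation}

\emph{Step 2: pointwise lower bounds.} We claim that
\begin{align}
\bA:X&\ge\sigma l-C(nk+B+\delta^2q),\label{p1}\\
\bA:X&\ge4n\theta^{3/4}(1+g)^{1/4}1_{\{\rho>2\}}-C(nk+B+q+g^2).\label{p2}
\end{align}
The matrix $\bM$ is positive definite with determinant $\theta^3$. The arithmetic-geometric mean inequality gives
\begin{equation}\label{AG}
\bM:(I+X)\ge4\theta^{3/4}(1+g)^{1/4}\ge4+3\log\theta+l .
\end{equation}

Let $\rho>2$, so that $1+n\le Cq$. By \eqref{AG},
\[
\bM:X\ge l-|v|^2-3(\theta-1-\log\theta)\ge l-C(k+\delta^2).
\]
By \eqref{B}, $\wt\bM:X\le l+C(B+\delta^2)$. These two bounds give \eqref{p1}. The first inequality of \eqref{AG}, together with $\tr\bM\le C(1+k)$ and $|X|\le C(1+B)$, gives \eqref{p2}.

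Let $\rho\le2$, and write $\bA=\sigma\wt\bM+n(\bM-\wt\bM)$. By \eqref{B}, $\sigma\wt\bM:X\ge\sigma l-C(B+\delta^2q)$. Also $(\bM-\wt\bM):X\ge-C(k+B)$. For $k\le1$ this follows from \eqref{B} with $z=\sqrt k$. For $k>1$ it follows from $\bM:X\ge-\tr\bM$ and $|X|\le C(1+B)$. This proves \eqref{p1}, and \eqref{p2} follows because $|\sigma l|\le C(q+g^2)$.

\emph{Step 3: choice of $g$.} Let $\gamma=\sqrt\rho-1$, and let $\bar\gamma$ be its mean over $Q$, so that $|\bar\gamma|\le C$. For small $\eta>0$ define
\[
1+g_*=\frac{1+\eta\gamma}{1+\eta\bar\gamma}.
\]
Then $g_*\ge-1/2$ has mean zero, $\|g_*\|_2^2\le C\eta^2\int_Qq$, and $1+g_*\ge c\eta\sqrt\rho$. Since $\int\sigma\,dx=0$,
\[
\int_Q\sigma\log(1+g_*)=\int_Q\sigma\log(1+\eta\gamma)\ge c\eta\int_Qq .
\]
Apply Steps 1 and 2 to a sequence of mollifications of the even extension of $g_*$, converging in $L^2$ and almost everywhere. Let $\Xi$ be the upper limit of $\int_Q\bA:X$. We pass to the limit in \eqref{p1} by Fatou's lemma on $\{\rho>2\}$ and by $L^2$ convergence elsewhere, and obtain
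\[
(c\eta-C\eta^2)\int_Qq\le\Xi+C(\cK^*+\delta^2\cH^*).
\]
Fix $\eta$ so small that the coefficient on the left is positive. Then
\begin{equation}\label{qXi}
c\int_Qq\le\Xi+C(\cK^*+\delta^2\cH^*).
\end{equation}
In the same way \eqref{p2} and \eqref{crude} give $\int_{Q\cap\{\rho>2\}}n^{9/8}\theta^{3/4}\le C(\cH^*+\cK^*)$. Now
\[
n^{1+\beta}=(n^{9/8}\theta^{3/4})^{1/4}(n\theta^{-1/4})^{3/4},
\]
and $n\theta^{-1/4}\le C(nk+q)$ on $\{\rho>2\}$. This proves \eqref{high}.

\emph{Step 4: a finer bound for $\Xi$.} In \eqref{test}, the boundary terms and the friction term are at most
\[
C(r+\delta)\cH^*+C_r\big(\cK(t_1)+\cK(t_2)+\cK^*\big),
\]
by \eqref{elem} and \eqref{psi}. By Lemma \ref{coul}, the Coulomb term is at most $Cr\cH^*+\int(\eps^2\cN_r+C_r\cW)\,dt$.

Finally write $Z\cdot\psi=\psi_1+\psi_2$, where $\psi_1$ is the spatial mollification of $Z\cdot\psi$ at scale $r$. Then $|\int\sigma\psi_1\,dx|\le C_r\sqrt{\cW\cH^*}$. Since $Z$ is bounded in $C^1$, \eqref{psi} gives $|\psi_2|\le C$ and $\|\psi_2\|^2_{L^2(Q)}\le Cr\cH^*$. Splitting $f$ at the level $r^{-1/2}$, we get
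\[
\int_Q|\sigma\psi_2|\le C\big(r^{-1/2}\cH^*\big)^{1/2}\|\psi_2\|_{L^2(Q)}+Cr^{\beta/2}\int_Qf^{1+\beta}\le Cr^{\beta/2}(\cH^*+\cK^*).
\]
Inserting these bounds into \eqref{qXi} proves \eqref{low}.
\end{proof}

\subsection{The Coulomb energy at short range}

\begin{lemma}\label{mor}
For $0<r\le1/8$ we have $\displaystyle\eps^2\int_{I_0}\cN_r\,dt\le Cr^\beta(\cH^*+\cK^*)$.
\end{lemma}

\begin{proof}
Let $\omega(x)=\zeta(2x)\sqrt{r^2+|x|^2}$, extended periodically. Uniformly in $r$,
\[
|\nabla\omega|\le C,\qquad |D^2\omega|\le\frac C{|x|},\qquad D^2\omega\ge\Big(\frac cr1_{B_{2r}}-C\Big)I .
\]
Put $\psi=\nabla\omega*\sigma$ and $\mathcal M=\int J\cdot\psi$. Then $|\psi|\le C\|\sigma\|_1$ and $|\mathcal M|\le C\cH$. Expanding $\omega$ in a Fourier series justifies the product rule, and \eqref{diff} gives
\[
\frac{d\mathcal M}{dt}=T_1+T_2+\eps^2\langle n\hE,\psi\rangle+\int(\sigma Z-\eps\nu nw)\cdot\psi .
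\]
The last integral is $O(\cH)$. The pressure term is $T_2=\int(p-P)\,\Delta\omega*\sigma$. With $d=\wt v-\wt v'$, symmetrization shows that the convective term is
\begin{align*}
T_1&=\iint D^2\omega(x-x'):\big[(nv\otimes v-N\wt v\otimes\wt v)\sigma'-J\otimes J'\big]\\
&=\frac12\iint D^2\omega(x-x'):\big[nn'(w-w')^{\otimes2}-2nN'w^{\otimes2}+4n\sigma'w\otimes d+\sigma\sigma'd^{\otimes2}\big].
\end{align*}
We have $D^2\omega\ge-CI$, $\|D^2\omega\|_1\le C$ and $|d|\le C|x-x'|$. Hence $T_1\ge-C\cH$.

In $T_2$ we may replace $\Delta\omega$ by $\Delta\omega+C\ge0$, because $\sigma$ has mean zero. Write $p-P=\pi_1+\pi_2$ with $\pi_2=(p-P)1_{\{p>2P\}}\ge0$. Then $|\pi_1|\le C$ and
\[
\|\pi_1\|_2^2+\|\pi_2\|_1\le C\|\sqrt p-\sqrt P\|_2^2\le C\cH .
\]
The pairing of $\pi_2$ with $f$ is nonnegative. The other three pairings are $O(\cH)$ by Young's inequality. So $T_2\ge-C\cH$.

Let $z_r(x)=r^{-1}\int_{B_r(x)}f$. We have $\nabla\psi=D^2\omega*n-D^2\omega*N\ge-CI$ everywhere, and $\nabla\psi\ge(cz_r(x)-C)I$ on $B_r(x)$. Therefore
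\[
\bB_{1/4}(f;\psi)\ge c\int fz_r^2-C\cN_1 .
\]
Integrating $d\mathcal M/dt$ over $I_0$ and using Lemma \ref{coul} with radius $1/4$, we obtain
\[
\eps^2\int_{I_0}\int fz_r^2\le C\cH^*,
\]
with $C$ independent of $r$.

Every $z\ge0$ satisfies $z\le r^\beta z^2+r^{-\beta}z^\beta$. By H\"older's and Young's inequalities, $\int fz_r^\beta\le Cr^{2\beta}\int f^{1+\beta}$. So \eqref{high} gives
\[
\eps^2\int_{I_0}\int fz_r\le Cr^\beta(\cH^*+\cK^*).
\]
The lemma follows, since $\cN_r\le2\sum_{j\ge0}\int fz_{2^{-j}r}$.
\end{proof}

\subsection{Intervals with little dissipation}

\begin{lemma}\label{obs}
There is $\eta_0>0$ such that, if $\delta\le\eta_0$ and $\cK^*\le\eta_0\cH^*$, then $\cH(t)\le\cH^*/10$ for some $t\in I_0\cap\cI$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples, indexed by $j$, in which $\eps$ and the stationary solution may vary. We may assume that the intervals start at $0$, and we have
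\[
\delta_j\to0,\qquad \lambda_j^2:=\cH_j^*>0,\qquad \cK_j^*=o(\lambda_j^2),\qquad \cH_j>\lambda_j^2/10\ \text{ a.e.}
\]
We first show that, along a subsequence,
\begin{equation}\label{weak}
\int_0^1\cW_j\,dt=o(\lambda_j^2).
\end{equation}
This is clear if $\lambda_j\to\infty$, because $\cW_j\le C$. So let $\lambda_j\to\lambda_\infty<\infty$, $\eps_j\to\eps\in[0,1]$ and $N_j\to N$ in $C^1$. Then $Z_j\to\nabla\log N$ uniformly.

The functions $\sigma_j/\lambda_j$ and $J_j/\lambda_j$ are bounded in $L^\infty_tL^1_x$. By \eqref{diff} and the Arzel\`a--Ascoli theorem, $\sigma_j/\lambda_j\to\varsigma$ in $C([0,1];H^{-2})$, where each $\varsigma(t)$ is a measure of mean zero. We must show that $\varsigma=0$. Note that
\begin{equation}\label{iso}
\|\bA_j-\sigma_jI\|_{L^1}\le C\Big(\delta_j\lambda_j+\sqrt{\cK_j^*}+\cK_j^*\Big)=o(\lambda_j).
\end{equation}
For a smooth $\psi$, \eqref{c1} and Lemma \ref{mor} give
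\begin{equation}\label{near}
\eps_j^2|\bB(\sigma_j;\psi)|\le C_\psi\lambda_j^2,\qquad \eps_j^2\int_0^1|\bB_r(\sigma_j;\psi)|\,dt\le C_\psi r^\beta\lambda_j^2 .
\end{equation}
The form $\bB-\bB_r$ has a smooth kernel, so it is continuous on $H^{-2}$.

\emph{Case 1: $\lambda_\infty=0$ or $\eps=0$.} By \eqref{near}, $\lambda_j^{-1}\eps_j^2\bB(\sigma_j;\psi)\to0$ in $L^1(0,1)$. Divide the second equation of \eqref{diff} by $\lambda_j$ and use \eqref{c2} and \eqref{iso}. For almost every $t$ we get
\[
\nabla\varsigma=\varsigma\nabla\log N+\eps^2N\,\Gamma*\varsigma .
\]
So $\varsigma/N+\eps^2G*\varsigma$ is constant in $x$. Since $G\in L^2$, it follows that $\varsigma\in L^2$. Multiplying by $\varsigma$ gives $\int\varsigma^2/N+\eps^2\|\Gamma*\varsigma\|_2^2=0$, so $\varsigma=0$.

\emph{Case 2: $\lambda_\infty>0$ and $\eps>0$.} Put $\sigma=\lambda_\infty\varsigma$ and $n=N+\sigma\ge0$. By \eqref{high}, $n$ is a function. Also $\hE=\Gamma*\sigma\in L_t^\infty L_x^2$. By \eqref{near}, $\bB(\sigma_j;\psi)\to\bB(\sigma;\psi)$ in $L^1(0,1)$. Hence for almost every $t$,
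\begin{equation}\label{static}
\nabla n=n\nabla\log N+\eps^2n\hE,
\end{equation}
with the last term understood as in \eqref{c2}.

Fix such a time. Let $h>0$ be smooth with $\int h^3=1$. Solve \eqref{MA} on $\T$ with $1+g=h^3$, and test \eqref{static} with $\nabla\varphi$. Since $3+\Delta\varphi\ge3h$, Lemma \ref{coul} gives
\[
3\int nh\le3m-\int n\nabla\log N\cdot\nabla\varphi-\eps^2\langle n\hE,\nabla\varphi\rangle\le C(1+\cN_1).
\]
By duality $n\in L^{3/2}$. Thus $|\Gamma|*|\sigma|\in L^3$, and $n\hE$ is an ordinary integrable product.

It follows that $n\in W^{1,1}$ and $\nabla n=n\nabla\chi$, where $\chi=\log N-\eps^2G*\sigma\in W^{1,3}$. So $ne^{-\chi}$ is constant on almost every line parallel to an axis, and hence is constant. This means that $\log(n/N)+\eps^2G*\sigma$ is constant. Multiplying by $\sigma$ gives $\int\sigma\log(n/N)+\eps^2\|\hE\|_2^2=0$. So $\sigma=0$, and \eqref{weak} is proved.

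To finish, choose $t_1\in(0,\frac13)\cap\cI$ and $t_2\in(\frac23,1)\cap\cI$, depending on $j$, with $\cK_j(t_i)\le4\cK_j^*$. We have $\rho\log\rho-\rho+1\le C_rq+rf^{1+\beta}$. Splitting $G=G_r+(G-G_r)$ and using \eqref{c1} gives $\|\hE\|_2^2\le\cN_r+Cr^2\|q\|_1+C_r\cW$. Therefore
\[
\cH\le C_r\big(\cK+\|q\|_1+\cW\big)+Cr\int f^{1+\beta}+\eps^2\cN_r .
\]
By \eqref{low}, Lemma \ref{mor} and \eqref{weak}, letting $j\to\infty$ and then $r\to0$, we get $\int_{t_1}^{t_2}\|q_j\|_1\,dt=o(\lambda_j^2)$. The last display, \eqref{high} and Lemma \ref{mor} then give $\int_{t_1}^{t_2}\cH_j\,dt=o(\lambda_j^2)$ in the same way. This contradicts $\cH_j>\lambda_j^2/10$.
\end{proof}

\section{Large time behavior of entropy solutions}\label{large}

\subsection{A criterion for global attraction}\label{crit}

\begin{theorem}\label{criterion}
For every $\Lambda$ there is $\delta_0>0$ with the following property. If a stationary solution satisfies \eqref{ref}, then every entropy solution satisfies, in the scaled variables,
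\[
\cH(t)\le C\exp(-c\,\eps^{3/2}t)\,\cH(0),\qquad t\in\cI .
\]
\end{theorem}

\begin{proof}
Let $I_0=[T,T']$. By Lemma \ref{RE} and \eqref{high}, for $t_1\le t_2$ in $I_0\cap\cI$,
\begin{equation}\label{step}
\cH(t_2)+c_1\eps^{3/2}\int_{t_1}^{t_2}\cK\le\cH(t_1)+C\delta_0\eps^{3/2}(\cH^*+\cK^*).
\end{equation}
Taking $t_1=T$ and $\delta_0$ small, we find $\cH^*+c_1\eps^{3/2}\cK^*\le3\cH(T)$.

Suppose $\cK^*\ge\eta_0\cH^*$. For small $\delta_0$ the last term of \eqref{step} is at most $\frac12c_1\eps^{3/2}\cK^*$. Hence
\[
\cH(T')\le\big(1-\tfrac12c_1\eta_0\eps^{3/2}\big)\cH(T).
\]
Otherwise, take for $t_1$ the time given by Lemma \ref{obs}. Then \eqref{step} gives
\[
\cH(T')\le\big(\tfrac1{10}+C\delta_0\big)\cH^*\le\tfrac12\cH(T).
\]
Covering $[0,\infty)$ by consecutive intervals of this kind proves the theorem.
\end{proof}

\subsection{The stationary solution}

It remains to construct a stationary solution satisfying \eqref{ref}. We use a Galerkin argument in the spirit of Kato \cite{Ka}. The undamped unknown is recovered from the momentum equation, as in the theory of Shizuta and Kawashima \cite{SK}. In this subsection constants depend only on $m,M,c_v,\kappa,\tau_p,\tau_w$.

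\begin{lemma}\label{steady}
Let $d_*=\|D-m\|_{H^6}$ and $\delta_*=\eps d_*\min\{\eps,|V|\}$. If $\delta_*/\eps$ is small enough, there is a stationary solution with
\[
\|\log N\|_{H^4}\le C,\qquad \|U-V\|_{H^4}+\|\Theta-1\|_{H^4}\le C\delta_* .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the Poisson equation.} Given $\xi$, consider
\begin{equation}\label{PB}
N=\frac{m\,e^{\xi+\eps^2\phi}}{\int e^{\xi+\eps^2\phi}},\qquad \Delta\phi=N-D,\qquad \int\phi=0 .
\end{equation}
The linearization of $N-\Delta\phi$ in $\phi$ is $-\Delta$ plus a nonnegative symmetric operator of order zero. It is therefore invertible on functions of mean zero.

For $\xi=0$ we have $\int(N-m)\Delta\phi=-\eps^2\int N|\nabla\phi|^2\le0$, and hence $\|\Delta\phi\|_2\le d_*$. Continuation from $D=m$ and elliptic regularity give a solution $(N_0,\phi_0)$ with
\[
\|\phi_0\|_{H^8}\le Cd_*,\qquad N_0\ge c,\qquad \|N_0-m\|_{H^8}\le C\eps^2d_* .
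\]
The implicit function theorem solves \eqref{PB} for $\xi$ in a fixed ball of $H^4$. The map $\xi\mapsto\wt E=\nabla\phi\in H^5$ is smooth, with uniform bounds. Its derivative at $0$ differs by $O(\eps^2d_*)$ from $m\nabla(\Delta-\eps^2m)^{-1}$.

\emph{Step 2: the reduced system.} Write $U=V+\wt v$ and $\Theta=e^\vartheta$. Take as unknown $Y=(Y_1,Y_2,Y_3)=\sqrt{N_0}\,(\xi,\wt v,\vartheta)$, and define
\[
\cA(Y)=\sqrt{N_0}\begin{pmatrix}
U\cdot(\nabla\xi+\eps^2\wt E)+\dv U+\eps\int N_0\xi\\[2pt]
\Theta^{-1}(U\cdot\nabla U+\eps\nu\wt v)+\nabla\xi+\nabla\vartheta+\eps^2(1-\Theta^{-1})\wt E\\[2pt]
c_vU\cdot\nabla\vartheta+\dv U-\eps\Theta^{-1}(\wt R+\kappa\Delta\Theta/N)
\end{pmatrix}.
\]
By \eqref{V}, $\wt R=a(2V\cdot\wt v+|\wt v|^2)-b(\Theta-1)$. If $\cA(Y)=0$, multiplying the first row by $N/\sqrt{N_0}$ and integrating gives $\int N_0\xi=0$. Then \eqref{st} holds.

We have $\cA(0)=(V\cdot\nabla h,0,0)$ with $h=2(\sqrt{N_0}-\sqrt m)$. Put $\Omega=\frac12\nabla\log N_0$. Both $h$ and $\Omega$ are $O(\eps^2d_*)$ in $H^7$. The derivative $\cA'(0)$ equals the following operator $L$, up to a bounded operator on $H^4$ of norm $C\eps^2d_*|V|\le C\delta_*$:
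\begin{align*}
(LY)_1&=V\cdot\nabla Y_1+(\nabla+\Omega)\cdot Y_2+\eps^2mV\cdot\nabla(\Delta-\eps^2m)^{-1}Y_1+\eps\sqrt{N_0}\,\langle Y_1\rangle,\\
(LY)_2&=V\cdot\nabla Y_2+(\nabla-\Omega)Y_1+(\nabla+\Omega)Y_3+\eps\nu Y_2,\\
(LY)_3&=c_vV\cdot\nabla Y_3+(\nabla-\Omega)\cdot Y_2+\eps(bY_3-2aV\cdot Y_2)-\eps\kappa N_0^{-1/2}\Delta(N_0^{-1/2}Y_3).
\end{align*}
Here $\langle Y_1\rangle=\int\sqrt{N_0}\,Y_1$. The terms containing $V\cdot\nabla$ or $\nabla\pm\Omega$ form a skew-adjoint operator. Since $a^2|V|^2\le ab<\nu b$,
\begin{equation}\label{coer}
(LY,Y)_{L^2}\ge c\eps\big(\langle Y_1\rangle^2+\|Y_2\|_2^2+\|Y_3\|_2^2+\kappa\|Y_3\|_{H^1}^2\big).
\end{equation}

\emph{Step 3: an approximate solution.} We construct $Y^0$ with
\begin{equation}\label{app}
\|Y^0\|_{H^6}\le C\delta_*,\qquad \|\cA(Y^0)\|_{H^4}\le C\eps\delta_* .
\end{equation}
If $|V|\le\eps$, take $Y^0=0$. Otherwise $\delta_*=\eps^2d_*$, and we solve
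\[
\Delta\chi-\frac{c_v}{c_v+1}(V\cdot\nabla)^2\chi=-\frac{c_v}{c_v+1}V\cdot\nabla h .
\]
This equation is uniformly elliptic, because $|V|^2\le b/a<(c_v+1)/c_v$ by \eqref{hyp}. Put
\[
Y_2^0=\nabla\chi,\qquad Y_3^0=\frac{h-V\cdot\nabla\chi}{c_v+1},\qquad Y_1^0=c_vY^0_3-h .
\]
The first-order differential terms of $LY^0$ with constant coefficients cancel $\cA(0)$ exactly. The other terms of $\cA(Y^0)$ are $O(\eps\delta_*+\delta_*^2)$ in $H^4$. This proves \eqref{app}.

\emph{Step 4: an a priori bound.} Let $\Pi$ be the projection onto frequencies at most $K$, with $K$ large. Suppose that $Y=\Pi Y$ and $\mu\ge0$ satisfy
\begin{equation}\label{gal}
\mu Y+\Pi\cA(Y^0+Y)=0,
\end{equation}
and that $z:=\|Y\|_{H^4}+\delta_*$ is a sufficiently small multiple of $\eps$. We claim that $\|Y\|_{H^4}\le C_1\delta_*$.

Set $e_j=\|Y\|_{H^j}^2+\kappa\|Y_3\|_{H^{j+1}}^2$ and $e_{-1}=0$. The remainder $\mathcal R=\cA(Y^0+Y)-\cA(Y^0)-LY$ has three kinds of terms:
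\begin{itemize}
\item transport terms $B_i\cdot\nabla Y_i$ in row $i$, with $\|B_i\|_{H^4}\le Cz$;
\item terms of $H^4$ norm at most $Cz\|Y\|_{H^4}$;
\item heat conduction terms in row $3$, of $H^3$ norm at most $C\kappa z\sqrt{e_4}$.
\end{itemize}
Integration by parts and the standard commutator estimate give
\[
|(\partial^\alpha\mathcal R,\partial^\alpha Y)_{L^2}|\le Cze_4\quad(|\alpha|\le4),\qquad \|\mathcal R_2\|_{H^3}\le Cz\sqrt{e_4}.
\]
Take the $H^j$ inner product of \eqref{gal} with $Y$, for $0\le j\le4$. All variable coefficients of $L$ are $O(\eps)$, so its commutators contribute at most $C\eps\sqrt{e_je_{j-1}}$. By \eqref{coer} and \eqref{app},
\begin{multline}\label{Hj}
\mu\|Y\|_{H^j}^2+c\eps\big(\langle Y_1\rangle^2+\|(Y_2,Y_3)\|_{H^j}^2+\kappa\|Y_3\|_{H^{j+1}}^2\big)\\
\le C\big(\eps\sqrt{e_je_{j-1}}+ze_4+\eps\delta_*\sqrt{e_4}\big).
\end{multline}
If $\mu\ge1$, the left side controls $\eps e_j$.

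If $\mu<1$, we use $(\nabla-\Omega)Y_1=\sqrt{N_0}\,\nabla(Y_1/\sqrt{N_0})$ and $\|(1-\Pi)(\Omega Y_1)\|_{H^{j-1}}\le CK^{-1}\|Y_1\|_{H^j}$. With the second row of \eqref{gal}, these give
\begin{align*}
\|Y_1\|_{H^j}&\le C\big(|\langle Y_1\rangle|+\|\Pi(\nabla-\Omega)Y_1\|_{H^{j-1}}\big)\\
&\le C\big(|\langle Y_1\rangle|+\|(Y_2,Y_3)\|_{H^j}+z\sqrt{e_4}+\delta_*\big).
\end{align*}
In both cases \eqref{Hj} yields
\[
e_j\le C\big(e_{j-1}+\eps^{-1}ze_4+\delta_*\sqrt{e_4}+\delta_*^2\big).
\]
Induction on $j$ and the smallness of $z/\eps$ prove the claim.

\emph{Step 5: existence.} If $\delta_*=0$, then $Y^0$ is already a solution. Otherwise, for small $\delta_*/\eps$, Step 4 shows that \eqref{gal} has no solution with $\mu\ge0$ on the sphere $\|Y\|_{H^4}=2C_1\delta_*$. By Brouwer's theorem, $\Pi\cA(Y^0+\cdot)$ vanishes at some $Y=\Pi Y$ inside that sphere. As $K\to\infty$, a subsequence converges weakly in $H^4$ and strongly in $H^3$. The limit solves $\cA(Y^0+Y)=0$ and has the stated bounds.
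\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|V|=\eps\tau_p|F|$ and $\eps\le C(1+|F|)^{-1}$. By \eqref{cond},
\[
\frac{\delta_*}{\eps^{3/2}}=d_*\,\eps^{1/2}\min\{1,\tau_p|F|\}\le Cd_*\min\{|F|,|F|^{-1/2}\}\le C\eta_* .
\]
Since $H^4\subset C^2$, for small $\eta_*$ Lemma \ref{steady} gives a stationary solution satisfying \eqref{ref}, with $\Lambda$ independent of $F$. Apply Theorem \ref{criterion}. In the original time variable the rate is $c\,\eps^{1/2}=c\,\theta_F^{-1/4}$, which is \eqref{decay}. The convergence in $L^1$ follows from the Cauchy--Schwarz inequality, because $\cH$ controls $\|\sqrt n-\sqrt N\|_2^2$, $\|\sqrt p-\sqrt P\|_2^2$ and $\int n|w|^2$.
\end{proof}

\subsection{Several stationary solutions at intermediate fields}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the original variables. All functions depend on $x=x_1\in\R/\mathbb Z$, and a prime now denotes $d/dx$. Let $\Phi=A\cos2\pi x$, with $A>2$ to be fixed. For small $m>0$ set
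\[
D=m-\Phi'',\qquad \tau_w=m^{-2},\qquad\text{so that}\qquad a=\nu-m^2/2,\quad b=c_vm^2 .
\]
Then \eqref{hyp} holds. We use the mean temperature $T>1$ as a parameter and look for
\[
N=m\rho,\qquad \rho=e^\xi\Big/\!\int e^\xi,\qquad U=mj/\rho,\qquad \Theta=T+m^2\vartheta .
\]
Here $j>0$ is a constant and $\xi,\vartheta$ have mean zero. The mass equation holds. The field is $\wt E=\Phi'+m\,\partial_x^{-1}(\rho-1)$, where $\partial_x^{-1}$ is the primitive of mean zero.

Let $\Pi_0$ remove the mean. The momentum equation is equivalent to
\begin{gather}
\Pi_0\big[UU'+\Theta\xi'+\Theta'+\nu U-\wt E\big]=0,\label{b1}\\
F_1=m\nu j\int\rho^{-1}+m^2\int\vartheta\xi' .\label{bF}
\end{gather}
The heat equation is $\kappa\Theta''=NU(c_v\Theta'-\Theta\xi')-N\big(aU^2-b(\Theta-1)\big)$. Its mean, divided by $m^3$, and its oscillating part, divided by $m^2$, are
\begin{gather}
aj^2\int\rho^{-1}-c_v\int\rho(\Theta-1)+mj\int\vartheta\xi'=0,\label{b2}\\
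\kappa\vartheta''=\Pi_0\big[j(c_v\Theta'-\Theta\xi')-m\big(aj^2\rho^{-1}-c_v\rho(\Theta-1)\big)\big].\label{b3}
\end{gather}
Regard \eqref{b1}, \eqref{b2}, \eqref{b3} as a smooth equation for $(\xi,j,\vartheta)\in C^2\times\R\times C^3$, with values in $C^1\times\R\times C^1$, all functions having mean zero. At $m=0$ it becomes
\[
T\xi'=\Phi',\qquad \nu j^2\int\rho^{-1}=c_v(T-1),\qquad \kappa\vartheta''=-jT\xi' .
\]
This system has a unique solution with $j>0$, and its linearization is triangular and invertible. For $T$ in any compact subinterval of $(1,\infty)$ and small $m$, the implicit function theorem gives solutions depending continuously on $T$. They are subsonic because $U=O(m)$. By \eqref{bF}, uniformly in $T$ as $m\to0$,
\[
\frac{F_1(T)}m\to\sqrt{c_v\nu\,\Psi(T)},\qquad \Psi(T)=(T-1)\Big(\int_0^1e^{(A/T)\cos2\pi x}dx\Big)^2 .
\]

As $A\to\infty$, $\Psi(2)$ grows exponentially while $\Psi(A)\le e^2A$. Fix $A$ with $\Psi(2)>\Psi(A)$. Since $\Psi(1+)=0$ and $\Psi(T)\ge T-1$, we can choose $1<T_-<2$ and $T_+>A$ with
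\[
\Psi(T_-)<\Psi(A)<\Psi(2)<\Psi(T_+).
\]
For small $m$ the same inequalities hold for $F_1(T)$. Every value between $F_1(A)$ and $F_1(2)$ is then attained in each of the intervals $(T_-,2)$, $(2,A)$ and $(A,T_+)$. The three stationary solutions have different mean temperatures, so they are distinct.
\end{proof}

\end{document}
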